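\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\indep}{\perp \!\!\! \perp}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\unadj}{\mathrm{unadj}}
\newcommand{\adj}{\mathrm{adj}}

\title{A short proof of bias attenuation by a nondifferentially mismeasured confounder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confounders are often recorded with noise or only in broad categories, and analysts adjust for the recorded version in the hope of removing part of the bias. Zhang and Lee justified this practice under monotonicity and positive dependence conditions by showing that the adjusted effect lies between the unadjusted and true effects. We give a short, self-contained proof of their theorem. Within one treatment arm, the unadjusted, adjusted and true means are three averages of the same two monotone functions, the outcome regression and the inverse probability weight. Chebyshev's covariance inequality then orders them in one line. The proof needs no smoothness or support conditions, does not involve the propensity score given the proxy, and dispenses with one of the two regression dependence conditions.
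\end{abstract}

\section{Introduction}
An observational study that records a confounder imperfectly cannot in general recover the causal effect of a treatment. One may still hope that adjusting for the imperfect record moves the estimate toward the truth without passing it. This expectation goes back to \citet{Greenland1980}, and it can fail even when the error is nondifferential. \citet{Ogburn2012} and \citet{Pena2020} give sufficient conditions for a binary confounder, \citet{Ogburn2013} for ordinal and coarsened confounders, \citet{Pena2021} for discrete confounders, and \citet{Gabriel2022} for dichotomized ones. \citet{Hu2026} treat a binary proxy in linear regression. \citet{Zhang2025} proved a theorem that covers discrete and continuous variables alike, including binning and additive log-concave noise. Their proof, the only one we know at that level of generality, compares the adjusted mean with the true and unadjusted means by two separate calculations and draws on eight auxiliary results. Here we prove the full theorem from one weighting identity and two elementary lemmas, whose proofs are included. The simplification comes from conditioning on the treatment at the outset and using the inverse of the propensity score in place of the score itself. The outcome and the treatment then enter symmetrically, and the same step handles both.

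A second relevant literature expresses confounding bias as a covariance between outcomes and weights, for use in sensitivity analysis \citep{Shen2011,Huang2022}. The closest work is \citet{Chernozhukov2026}, who show that omitting a variable replaces both the regression and the weight by their conditional expectations. Our representation of the three means is an instance of that fact. \citet{Ou2026} use a related covariance formula for discretization error, and \citet{Liu2026} uses a monotone covariance inequality in a study of binned covariates. The device of applying Chebyshev's inequality first within and then between strata is classical \citep{Harris1960,Esary1967}. Our contribution is the observation that, inside a treatment arm, the two steps of this device are exactly the two halves of the attenuation theorem.

\section{Background and Notation}
Let $A$ be a binary treatment, $Y$ an outcome, and $Y(0),Y(1)$ potential outcomes with finite means. The confounder $U$ is unobserved, and a proxy $C$ is observed in its place. Both are real valued and may be discrete, continuous or mixed. Write $P_a$, $E_a$ and $\cov_a$ for probability, expectation and covariance given $A=a$. We compare $E[Y(a)]$ with
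\[
\mu_a^{\unadj}=E(Y\mid A=a),\qquad \mu_a^{\adj}=E\{E(Y\mid A=a,C)\},
\]
where the outer expectation is over the marginal law of $C$. The outcome regression and the inverse probability weight in arm $a$ are
\[
m_a(u)=E(Y\mid A=a,U=u),\qquad w_a(u)=\frac{P(A=a)}{P(A=a\mid U=u)}.
\]
As usual, statements about conditional quantities, including their monotonicity, hold outside a null set of conditioning values.

\section{Monotonicity within a treatment arm}
\subsection{Assumptions}
The five assumptions below are those of \citet{Zhang2025}, with the same numbering and in their positive sign versions. The first three describe the causal model.

\begin{assumption}[Identification given $U$]\label{a:causal}
(i) $Y=Y(A)$. (ii) There is an $\epsilon>0$ with $P(A=a\mid U=u)\geq\epsilon$ for all $a$ and $u$. (iii) $\{Y(0),Y(1)\}\indep A\mid U$.
\end{assumption}

\begin{assumption}[Monotonicity]\label{a:mono}
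(i) $m_0$ and $m_1$ are non-decreasing. (ii) The map $u\mapsto P(A=1\mid U=u)$ is non-decreasing.
\end{assumption}

\begin{assumption}[Nondifferential error]\label{a:nondiff}
$C\indep(A,Y)\mid U$.
\end{assumption}

The last two are alternative ways of requiring that a large proxy point to a large confounder. Both notions are studied by \citet{Lehmann1966}.

\begin{assumption}[Regression dependence]\label{a:prd}
For every $t$, the following are non-decreasing in $c$: (i) $P(U\geq t\mid C=c)$; (ii) $P_a(U\geq t\mid C=c)$, for $a=0,1$.
\end{assumption}

\begin{assumption}[Likelihood ratio dependence]\label{a:mlr}
The density or mass function $f(c\mid u)$ of $C$ given $U=u$ satisfies
\begin{equation}\label{eq:mlr}
f(c'\mid u')f(c\mid u)\geq f(c\mid u')f(c'\mid u)\qquad\text{whenever } u<u',\ c<c'.
\end{equation}
\end{assumption}

\subsection{Passing from the confounder to the proxy}
The dependence assumptions enter only through the following standard property. Appendix \ref{app:three} proves it in a few lines.

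\begin{lemma}\label{lem:transfer}
Suppose that Assumption \ref{a:prd}(ii) holds, or that Assumptions \ref{a:nondiff} and \ref{a:mlr} hold. If $\phi$ is monotone and $E_a|\phi(U)|<\infty$, then $E_a\{\phi(U)\mid C=c\}$ is monotone in $c$, in the same direction as $\phi$.
\end{lemma}

\section{Main Result}
The only other tool is Chebyshev's covariance inequality, whose one-line proof is recalled in Appendix \ref{app:four}.

\begin{lemma}[Chebyshev]\label{lem:cheb}
Let $Z$ be a real random variable, and let $\phi(Z)$, $\psi(Z)$ and their product be integrable. If $\phi$ and $\psi$ are monotone in opposite directions, then $E\{\phi(Z)\}E\{\psi(Z)\}\geq E\{\phi(Z)\psi(Z)\}$. If they are monotone in the same direction, the reverse inequality holds.
\end{lemma}

We can now prove Theorem 1 of \citet{Zhang2025}. We omit their Assumption \ref{a:prd}(i) from the hypotheses because the proof does not use it.

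\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{a:causal}--\ref{a:nondiff} hold, together with Assumption \ref{a:prd}(ii) or Assumption \ref{a:mlr}. Then
\begin{equation}\label{eq:arms}
\mu_1^{\unadj}\geq\mu_1^{\adj}\geq E[Y(1)],\qquad
\mu_0^{\unadj}\leq\mu_0^{\adj}\leq E[Y(0)].
\end{equation}
Consequently, for all non-decreasing functions $g$ and $h$,
\begin{equation}\label{eq:main}
h\{g(\mu_1^{\unadj})-g(\mu_0^{\unadj})\}\geq h\{g(\mu_1^{\adj})-g(\mu_0^{\adj})\}\geq h\{g(E[Y(1)])-g(E[Y(0)])\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $a$ and put
\[
m=m_a(U),\qquad w=w_a(U),\qquad M=E_a(m\mid C),\qquad W=E_a(w\mid C).
\]
Assumption \ref{a:causal} gives $E[Y(a)]=E(m)$ and $0<w\leq1/\epsilon$. Assumption \ref{a:nondiff} gives $m=E_a(Y\mid U,C)$, so that $M=E_a(Y\mid C)$. It also gives $P(A=a\mid U,C)=P(A=a\mid U)$, so every $P_a$-integrable function $Z$ of $(U,C)$ satisfies
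\begin{equation}\label{eq:ipw}
E(Z)=E\left\{\frac{\mathbf 1(A=a)\,Z}{P(A=a\mid U)}\right\}=E_a(Zw).
\end{equation}
Taking $Z=1$, $Z=M$ and $Z=m$ in turn, we find $E_a(W)=1$ and
\begin{equation}\label{eq:three}
\mu_a^{\unadj}=E_a(M)E_a(W),\qquad \mu_a^{\adj}=E_a(MW),\qquad E[Y(a)]=E_a(mw).
\end{equation}

For $a=1$, Assumption \ref{a:mono} makes $m$ and $w$ oppositely monotone in $U$. By Lemma \ref{lem:transfer}, $M$ and $W$ are then oppositely monotone in $C$. Lemma \ref{lem:cheb}, applied under $P_a$ first to $C$ and then to $U$ given $C$, yields
\begin{equation}\label{eq:chain}
E_a(M)E_a(W)\ \geq\ E_a(MW)\ \geq\ E_a\{E_a(mw\mid C)\}=E_a(mw).
\end{equation}
For $a=0$, all four functions are non-decreasing and both inequalities reverse. This proves \eqref{eq:arms}, and \eqref{eq:main} follows because $h\{g(x)-g(y)\}$ is non-decreasing in $x$ and non-increasing in $y$.
\end{proof}

\begin{remark}
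First, only the relative direction of $m$ and $w$ matters. Reversing both parts of Assumption \ref{a:mono} leaves the conclusion unchanged, and reversing one part reverses every inequality in it. Negative dependence in Assumption \ref{a:prd} or \ref{a:mlr} is covered by replacing $C$ with $-C$. Second, under Assumptions \ref{a:causal} and \ref{a:nondiff} alone, \eqref{eq:three} gives
\[
\mu_a^{\unadj}-\mu_a^{\adj}=-\cov_a(M,W),\qquad
\mu_a^{\adj}-E[Y(a)]=-E_a\{\cov_a(m,w\mid C)\}.
\]
These are the two terms of the law of total covariance for the unadjusted bias $-\cov_a(m,w)$. Adjustment removes the term between strata of $C$ and leaves the term within strata, and attenuation means that the two have the same sign. Finally, each half of \eqref{eq:chain} contains Chebyshev's inequality for $m$ and $w$ as a special case: take $C=U$ in the first half and $C$ constant in the second. In this sense both uses of Lemma \ref{lem:cheb} are inherent in the statement.
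\end{remark}

\section{Examining Assumptions \ref{a:mono} and \ref{a:prd}}\label{sec:examine}
The proof has two by-products, neither of which is needed for Theorem \ref{thm:main}. The first explains why Assumption \ref{a:prd}(i) could be left out: it follows from the other hypotheses.

\begin{proposition}[Redundancy of marginal regression dependence]\label{prop:redundant}
Under Assumptions \ref{a:causal}(ii), \ref{a:mono}(ii) and \ref{a:nondiff}, part (ii) of Assumption \ref{a:prd} implies part (i).
\end{proposition}

The second concerns Assumption \ref{a:mono}(ii), whose only role was to make the weight monotone. \citet{Zhang2025} ask whether attenuation extends to linear functionals of the outcome regression that have a monotone Riesz representer. When the representer does not depend on the proxy, \eqref{eq:chain} shows that it does.

\begin{proposition}[Monotone representers]\label{prop:riesz}
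Let $\theta(\gamma)=E\{\alpha(A,U)\gamma(A,U,C)\}$, where either $\alpha$ is bounded or both $\alpha(A,U)$ and $Y$ are square integrable. Suppose that Assumptions \ref{a:causal}, \ref{a:mono}(i) and \ref{a:nondiff} hold, together with Assumption \ref{a:prd}(ii) or \ref{a:mlr}. If $\alpha(a,u)$ is non-increasing in $u$ for $a=0,1$, then
\[
\theta\{E(Y\mid A)\}\geq\theta\{E(Y\mid A,C)\}\geq\theta\{E(Y\mid A,U)\}.
\]
\end{proposition}

For example, the effect on the treated corresponds to $\theta(\gamma)=E_1\{\gamma(1,U,C)-\gamma(0,U,C)\}$, with
\[
\alpha(1,u)=\frac{1}{P(A=1)},\qquad
\alpha(0,u)=-\frac{1}{P(A=1)}\,\frac{P(A=1\mid U=u)}{P(A=0\mid U=u)}.
\]
Both functions are bounded and non-increasing under Assumptions \ref{a:causal}(ii) and \ref{a:mono}(ii). This recovers attenuation for the effect on the treated, which \citet{Zhang2025} establish with two further lemmas, following \citet{Chiba2009}.

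\section{Comparison with previous arguments}
\subsection{The proof of Zhang and Lee}
We refer to the arXiv version of \citet{Zhang2025}. Their Lemma 4 compares the adjusted and true means by the method of \citet{VanderWeele2008}, and their Lemma 5 compares the unadjusted and adjusted means. Both use the covariance inequality, their Lemma 3. The second also needs their Lemma 2, on the monotonicity of $P(A=1\mid C=c)$ and $E(Y\mid A=a,C=c)$. That lemma is proved by two integrations by parts in the manner of \citet{Ding2017}, supported by Lemma A.3 on essential suprema. The likelihood ratio case goes through their Proposition 1 and Lemmas A.1 and A.2.

We retain from their argument the covariance inequality and the idea of carrying monotonicity from $U$ to $C$. Working in one arm removes the rest in three ways. The two separate comparisons become the single display \eqref{eq:three}, since all three means are now averages under the same law. The propensity score given $C$ and the population law of $U$ given $C$ never appear, so Assumption \ref{a:prd}(i) is neither used nor derived. Finally, the likelihood ratio property does not have to be reversed and then re-established given $A$: the kernel $f(c\mid u)$ is the same in each arm, and integrating \eqref{eq:mlr} suffices.

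A further, more routine saving comes from proving Lemma \ref{lem:transfer} with the tail formula for a mean. The integration by parts treats $m_a$ as differentiable, or $U$ as discrete, and evaluates $m_a$ at the upper end of a conditional support. That boundary term is infinite when, for instance, $(U,C)$ is nondegenerate bivariate normal and $m_a(u)=u$. The tail formula covers such cases with no limiting argument.

\subsection{Omitted variable bias formulas}
Up to the factor $\mathbf 1(A=a)/P(A=a)$, the weights $w$ and $W$ are the long and short Riesz representers of \citet{Chernozhukov2026}. For square integrable outcomes, each covariance identity in the remark after Theorem \ref{thm:main} is a case of their omitted variable bias formula. They use the formula to bound the size of a bias in terms of explained variation. Attenuation is a statement about the signs of two successive biases, and those signs come from \eqref{eq:chain}.

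\section{Discussion}
Within a treatment arm, confounding bias is a covariance between the outcome regression and the weight, and a nondifferential proxy splits that covariance into a part that adjustment removes and a part that remains. The theorem of \citet{Zhang2025} follows because Chebyshev's inequality gives both parts the same sign. The order on $C$ was used only to sign $\cov_a(M,W)$. Other interpretable conditions that sign this one quantity would extend the result to unordered or multivariate proxies with no change to the rest of the proof.

\appendix

\section{Proofs of results from Section 3}\label{app:three}
\begin{proof}[Proof of Lemma \ref{lem:transfer}]
The argument is classical; compare \citet{Lehmann1966}. Fix $c<c'$ and an upper half-line $S$. Let $p=P_a(U\in S\mid C=c)$ and $p'=P_a(U\in S\mid C=c')$. Under Assumption \ref{a:prd}(ii) we have $p'\geq p$, since an open half-line is an increasing union of closed ones.

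Under Assumptions \ref{a:nondiff} and \ref{a:mlr}, the law of $U$ given $A=a$ and $C=c$ is proportional to $f(c\mid u)\,dF_a(u)$, where $F_a$ is the law of $U$ given $A=a$. Integrate \eqref{eq:mlr} over $u'\in S$ and $u\notin S$ against $dF_a(u')\,dF_a(u)$, and divide by the two normalizing constants. The result is $p'(1-p)\geq p(1-p')$, so again $p'\geq p$.

If $\phi$ is non-decreasing, each set $\{u:\phi(u)>t\}$ is an upper half-line, possibly empty or the whole line. Hence $E_a\{\phi(U)\mid C=c'\}-E_a\{\phi(U)\mid C=c\}$ equals
\[
\int_{-\infty}^{\infty}\bigl[P_a\{\phi(U)>t\mid C=c'\}-P_a\{\phi(U)>t\mid C=c\}\bigr]\,dt\geq0.
\]
If $\phi$ is non-increasing, apply this to $-\phi$.
\end{proof}

\section{Proofs of results from Section 4}\label{app:four}
\begin{proof}[Proof of Lemma \ref{lem:cheb}]
For an independent copy $Z'$ of $Z$,
\[
2\cov\{\phi(Z),\psi(Z)\}=E\bigl[\{\phi(Z)-\phi(Z')\}\{\psi(Z)-\psi(Z')\}\bigr].
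\]
The product is non-positive when the directions are opposite and non-negative when they agree.
\end{proof}

\section{Proofs of results from Section \ref{sec:examine}}
\begin{proof}[Proof of Proposition \ref{prop:redundant}]
Let $\pi(c)=P(A=1\mid C=c)$, which lies in $[\epsilon,1-\epsilon]$, and let $W=E_1\{w_1(U)\mid C\}$. For every bounded function $Z$ of $C$, \eqref{eq:ipw} gives
\[
E(Z)=E_1(ZW)=E\{ZW\pi(C)\}/P(A=1).
\]
Thus $\pi(C)=P(A=1)/W$, which is non-decreasing in $C$ by Lemma \ref{lem:transfer}.

Fix $t$ and put $s_a(c)=P_a(U\geq t\mid C=c)$. By Assumption \ref{a:nondiff} and Lemma \ref{lem:cheb},
\begin{align*}
\pi(c)\{1-\pi(c)\}\{s_1(c)-s_0(c)\}&=\cov\{\mathbf 1(U\geq t),A\mid C=c\}\\
&=\cov\{\mathbf 1(U\geq t),P(A=1\mid U)\mid C=c\}\geq0,
\end{align*}
so $s_1\geq s_0$. For $c<c'$, we use Assumption \ref{a:prd}(ii) and then $\pi(c')\geq\pi(c)$ to obtain
\begin{align*}
P(U\geq t\mid C=c')&\geq\pi(c')s_1(c)+\{1-\pi(c')\}s_0(c)\\
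&\geq\pi(c)s_1(c)+\{1-\pi(c)\}s_0(c)=P(U\geq t\mid C=c).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:riesz}]
In arm $a$, define $m$, $M$ and $W$ as in the proof of Theorem \ref{thm:main}, but with $w=\alpha(a,U)$. The moment conditions make $mw$ and $MW$ integrable. Since $m$ and $w$ are oppositely monotone, \eqref{eq:chain} holds in both arms. Its three terms equal $E_a\{wE_a(Y)\}$, $E_a\{wE_a(Y\mid C)\}$ and $E_a\{wE_a(Y\mid U)\}$. Multiplying by $P(A=a)$ and summing over $a$ gives the claim.
\end{proof}

\end{document}
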